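\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\podd}{pod}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of two truncated identities of Gauss}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Guo and Zeng found expansions for the truncations of Gauss' series of squares
and of triangular numbers. We deduce both expansions, and the resulting
inequalities for $\overline{p}(n)$ and $\podd(n)$, from one telescoping sum.
The only result quoted in the proof is the $q$-binomial theorem.

\section{Introduction}
Let $p(n)$ be the number of partitions of $n$, so that
\[
\sum_{n=0}^\infty p(n)q^n=\frac{1}{(q;q)_\infty}.
\]
Here and below $|q|<1$, and we write
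\[
(a)_n=(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)\quad(0\leqslant n\leqslant\infty),
\qquad
{n\brack k}={n\brack k}_q=\frac{(q)_n}{(q)_k(q)_{n-k}}.
\]
Euler's pentagonal number theorem expands $(q)_\infty$ as a series.
Andrews and Merca \cite{AM} determined the effect of cutting this series off:
for $k\geqslant1$,
\begin{align}
\frac{1}{(q)_\infty}\sum_{j=0}^{k-1}(-1)^jq^{j(3j+1)/2}(1-q^{2j+1})
=1+(-1)^{k-1}\sum_{n=k}^\infty\frac{q^{(k+1)n+\binom{k}{2}}}{(q)_n}
{n-1\brack k-1}. \label{eq:AM}
\end{align}
Guo and Zeng \cite{GZ} did the same for Gauss' identities
\begin{align}
1+2\sum_{j=1}^\infty(-1)^jq^{j^2}&=\frac{(q)_\infty}{(-q)_\infty},
\label{eq:gauss1}\\
\sum_{j=0}^\infty(-1)^jq^{j(2j+1)}(1-q^{2j+1})
&=\frac{(q^2;q^2)_\infty}{(-q;q^2)_\infty}. \label{eq:gauss2}
\end{align}
The purpose of this note is to give a simpler proof of their results,
which are the following four statements.

\begin{thm}[Guo and Zeng]\label{thm:1}
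If $|q|<1$ and $k\geqslant1$, then
\begin{align}
\frac{(-q)_\infty}{(q)_\infty}\bigg(1+2\sum_{j=1}^k(-1)^jq^{j^2}\bigg)
=1+(-1)^k\sum_{n=k+1}^\infty\frac{(-q)_k(-1)_{n-k}q^{(k+1)n}}{(q)_n}
{n-1\brack k}. \label{eq:thm1}
\end{align}
\end{thm}

The coefficient of $q^n$ in $(-q)_\infty/(q)_\infty$ is the number
$\overline{p}(n)$ of overpartitions of $n$ (see \cite{CL}). All partition
functions are taken to vanish at negative arguments.

\begin{cor}\label{cor:2}
If $n,k\geqslant1$, then
\begin{align}
(-1)^k\bigg(\overline{p}(n)+2\sum_{j=1}^k(-1)^j\overline{p}(n-j^2)\bigg)
\geqslant0, \label{eq:cor2}
\end{align}
and the inequality is strict for $n\geqslant(k+1)^2$.
\end{cor}

\begin{thm}[Guo and Zeng]\label{thm:3}
If $|q|<1$ and $k\geqslant1$, then
\begin{align}
&\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}
\sum_{j=0}^{k-1}(-1)^jq^{j(2j+1)}(1-q^{2j+1})\nonumber\\
&\qquad=1+(-1)^{k-1}\sum_{n=k}^\infty
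\frac{(-q;q^2)_k(-q;q^2)_{n-k}q^{2(k+1)n-k}}{(q^2;q^2)_n}
{n-1\brack k-1}_{q^2}. \label{eq:thm3}
\end{align}
\end{thm}

The coefficient of $q^n$ in $(-q;q^2)_\infty/(q^2;q^2)_\infty$ is the number
$\podd(n)$ of partitions of $n$ with no repeated odd part (see \cite{HS}).

\begin{cor}\label{cor:4}
If $n,k\geqslant1$, then
\begin{align}
(-1)^{k-1}\sum_{j=0}^{k-1}(-1)^j
\Big(\podd\big(n-j(2j+1)\big)-\podd\big(n-(j+1)(2j+1)\big)\Big)\geqslant0,
\label{eq:cor4}
\end{align}
and the inequality is strict for $n\geqslant k(2k+1)$.
\end{cor}

The proofs in \cite{GZ} start from finite identities of Shanks \cite{Shanks}
and of Andrews, Goulden and Jackson \cite{AGJ}. They then expand into a double
series, rearrange it, and evaluate the inner sum by induction.
Andrews and Merca \cite{AM2} showed that the theorems are essentially
consequences of the Rogers--Fine identity. That route takes \eqref{eq:gauss1}
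and \eqref{eq:gauss2} as known and yields different series for the remainders,
so a further transformation is needed to reach \eqref{eq:thm1} and
\eqref{eq:thm3}. Ballantine, Merca, Passary and Yee \cite{BMPY} proved the
Andrews--Merca versions combinatorially. Schlosser and Zhou \cite{SZ} derived
parametric extensions from a limiting case of Watson's ${}_8\phi_7$
transformation, and Ding and Sun \cite{DS} obtained related expansions from the
Bailey lattice.

We work directly with the series on the right of \eqref{eq:thm1} and
\eqref{eq:thm3}, and show by telescoping that two consecutive ones add up to a
product. No finite identity, transformation formula or double series is used,
and Gauss' identities are consequences of the argument. We quote only the
$q$-binomial theorem \cite[Theorem~2.1]{Andrews}:
\begin{align}
\sum_{m=0}^\infty\frac{(a)_m}{(q)_m}t^m=\frac{(at)_\infty}{(t)_\infty}
\qquad(a\in\mathbb{C},\ |t|<1). \label{eq:qbin}
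\end{align}

Two ideas come from earlier work. Comparing consecutive values of $k$ is the
method by which \eqref{eq:AM} was proved in \cite{AM}; He and Liu \cite{HL} use
a combinatorial counterpart of \eqref{eq:rec1} below, for another description of
the remainder. Also, Lemma~\ref{lem:key} is a transformed version of a
functional equation of Fine \cite{Fine}, as explained in
Section~\ref{sec:rem}. The simplification comes from proving that equation
directly in the form that fits the series of Guo and Zeng.

\section{Proof of Theorem \ref{thm:1}}
For $a\in\mathbb{C}$ and $|x|,|t|<1$, put
\[
S(x,t)=\sum_{m=0}^\infty\frac{(a)_m}{(q)_m}\,\frac{t^m}{1-xq^m}.
\]
The series converges absolutely, since $(a)_m/(q)_m$ is bounded and
$|1-xq^m|\geqslant1-|x|$.

\begin{lem}\label{lem:key}
We have
\begin{align}
(1-x)S(x,t)+xt(xq-a)S(xq,tq)=(1-xt)\frac{(at)_\infty}{(t)_\infty}.
\label{eq:key}
\end{align}
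\end{lem}

\begin{proof}
Let $u_m=(a)_mt^m/(q)_m$ and $v_m=x(1-q^m)u_m/(1-xq^m)$, so that
$v_{m+1}=xt(1-aq^m)u_m/(1-xq^{m+1})$. The $m$th terms of the two series on the
left of \eqref{eq:key} are
\[
\frac{(1-x)u_m}{1-xq^m}=u_m-v_m
\qquad\text{and}\qquad
\frac{xt(xq-a)q^mu_m}{1-xq^{m+1}}=v_{m+1}-xtu_m.
\]
Since $v_0=0$ and $v_m\to0$, their sum over $m\geqslant0$ is
$(1-xt)\sum_m u_m$. Now apply \eqref{eq:qbin}.
\end{proof}

Let $P=(-q)_\infty/(q)_\infty$, and for $k\geqslant0$ let $R_k$ be the sum over
$n$ in \eqref{eq:thm1}. By \eqref{eq:qbin},
\[
R_0=\sum_{n=1}^\infty\frac{(-1)_n}{(q)_n}q^n=P-1.
\]
Take $a=-q$. Writing $n=m+k+1$ and using $(-1)_{m+1}=2(-q)_m$, we have
\begin{align}
R_k=2q^{(k+1)^2}\frac{(-q)_k}{(q)_k}\,S(q^{k+1},q^{k+1}). \label{eq:R}
\end{align}
For $k\geqslant1$, the case $x=t=q^k$ of \eqref{eq:key} reads
\[
(1-q^k)S(q^k,q^k)+q^{2k+1}(1+q^k)S(q^{k+1},q^{k+1})
=\frac{(-q^k)_\infty}{(q^{k+1})_\infty}.
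\]
Multiplied by $2q^{k^2}(-q)_{k-1}/(q)_k$, this becomes
\begin{align}
R_{k-1}+R_k=2q^{k^2}P. \label{eq:rec1}
\end{align}
Therefore
\[
P\bigg(1+2\sum_{j=1}^k(-1)^jq^{j^2}\bigg)
=1+R_0+\sum_{j=1}^k(-1)^j(R_{j-1}+R_j)=1+(-1)^kR_k,
\]
which is \eqref{eq:thm1}. \qed

\section{Proof of Corollary \ref{cor:2}}
By Theorem~\ref{thm:1}, the left side of \eqref{eq:cor2} is the coefficient of
$q^n$ in $R_k$. Every term of the series \eqref{eq:R} has nonnegative
coefficients. The term $m=0$ is $2q^{(k+1)^2}(-q)_k/(q)_{k+1}$, and the factor
$1/(1-q)$ makes its coefficients positive from $q^{(k+1)^2}$ onwards. \qed

\section{Proof of Theorem \ref{thm:3} and Corollary \ref{cor:4}}
We may assume $q\neq0$. Let $Q=(-q;q^2)_\infty/(q^2;q^2)_\infty$, and for
$k\geqslant1$ let $T_k$ be the sum over $n$ in \eqref{eq:thm3}.
By \eqref{eq:qbin} in base $q^2$,
\[
T_1=\sum_{n=1}^\infty\frac{(-q^{-1};q^2)_n}{(q^2;q^2)_n}q^{4n}
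=\frac{(-q^3;q^2)_\infty}{(q^4;q^2)_\infty}-1=(1-q)Q-1.
\]
In this section $S$ is formed in base $q^2$, again with $a=-q$; that is,
\[
S(x,t)=\sum_{m=0}^\infty\frac{(-q;q^2)_m}{(q^2;q^2)_m}\,\frac{t^m}{1-xq^{2m}}.
\]
Writing $n=m+k$, we have
\begin{align}
T_k=q^{k(2k+1)}\frac{(-q;q^2)_k}{(q^2;q^2)_{k-1}}\,S(q^{2k},q^{2k+2}).
\label{eq:T}
\end{align}
Lemma~\ref{lem:key} in base $q^2$, with $x=q^{2k}$ and $t=q^{2k+2}$, gives
\begin{align*}
&(1-q^{2k})S(q^{2k},q^{2k+2})+q^{4k+3}(1+q^{2k+1})S(q^{2k+2},q^{2k+4})\\
&\qquad=(1-q^{2k+1})\frac{(-q^{2k+1};q^2)_\infty}{(q^{2k+2};q^2)_\infty}.
\end{align*}
Multiplied by $q^{k(2k+1)}(-q;q^2)_k/(q^2;q^2)_k$, this becomes
\[
T_k+T_{k+1}=q^{k(2k+1)}(1-q^{2k+1})Q.
\]
Therefore
\[
Q\sum_{j=0}^{k-1}(-1)^jq^{j(2j+1)}(1-q^{2j+1})
=1+T_1+\sum_{j=1}^{k-1}(-1)^j(T_j+T_{j+1})=1+(-1)^{k-1}T_k,
\]
which is \eqref{eq:thm3}.

It follows that the left side of \eqref{eq:cor4} is the coefficient of $q^n$ in
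$T_k$. Every term of \eqref{eq:T} has nonnegative coefficients. The term $m=0$
is $q^{k(2k+1)}(-q;q^2)_k/(q^2;q^2)_k$, and the factor $(1+q)/(1-q^2)=1/(1-q)$
makes its coefficients positive from $q^{k(2k+1)}$ onwards. \qed

\section{Concluding remarks}\label{sec:rem}
The values of $S$ in \eqref{eq:R} and \eqref{eq:T} are bounded as $k\to\infty$,
so $R_k$ and $T_k$ tend to $0$. Hence the argument above also proves
\eqref{eq:gauss1} and \eqref{eq:gauss2}.

To see the connection with Fine's work, return to base $q$, expand $1/(1-xq^m)$
as a geometric series and apply \eqref{eq:qbin}. For $|at|<1$ this gives
\[
S(x,t)=\frac{(at)_\infty}{(t)_\infty}\sum_{j=0}^\infty\frac{(t)_j}{(at)_j}x^j.
\]
Under this substitution, \eqref{eq:key} turns into the functional equation that
is iterated in \cite[Chapter~1]{Fine} to obtain the Rogers--Fine identity.

Finally, Guo and Zeng \cite[(6.4)]{GZ} conjectured that, for $n,k\geqslant1$,
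\begin{align}
(-1)^{k-1}\bigg(\overline{p}(n)+2\sum_{j=1}^{k-1}(-1)^j\overline{p}(n-j^2)\bigg)
-\overline{p}(n-k^2)\geqslant0, \label{eq:strong}
\end{align}
strictly so when $n\geqslant k^2$. This was proved by Mao \cite{Mao} and by Yee
\cite{Yee}. It can also be read off from \eqref{eq:R}. The left side of
\eqref{eq:strong} is the coefficient of $q^n$ in $R_{k-1}-q^{k^2}P$. Expand
$(-q^k)_\infty/(q^k)_\infty$ by \eqref{eq:qbin} and use
$2(-q)_m=(-1)_m(1+q^m)$ to get
\begin{align*}
R_{k-1}-q^{k^2}P
&=q^{k^2}\frac{(-q)_{k-1}}{(q)_{k-1}}\sum_{m=0}^\infty
\frac{(-1)_mq^{km}}{(q)_m}\bigg(\frac{1+q^m}{1-q^{m+k}}-1\bigg)\\
&=q^{k^2}\frac{(-q)_k}{(q)_{k-1}}\sum_{m=0}^\infty
\frac{(-1)_mq^{(k+1)m}}{(q)_m(1-q^{m+k})},
\end{align*}
a special case of an expansion in \cite{SZ}. Each term has nonnegative
coefficients, and the term $m=0$, namely $q^{k^2}(-q)_k/(q)_k$, has positive
coefficients from $q^{k^2}$ onwards.

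\end{document}
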